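\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Integers Represented by a Polynomial in Two Variables]{The Number of Integers Represented by a Polynomial in Two Variables via Vojta's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Vojta's height inequality, a proof of which was announced in December 2026, we show that every nonconstant $f\in\Z[X,Y]$ represents $N^{\theta+o(1)}$ integers in $[-N,N]$, and we give a formula for the rational number $\theta$. No condition is imposed on the degree, the sign or the singularities of $f$. The exponents above $1/2$ are the numbers $1/2+1/j$ with $j\ge2$, so none lies strictly between $5/6$ and $1$. We also deduce that the primes are not the set of positive values of a polynomial in two variables.
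\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

\subsection{Introduction}
The following inequality was conjectured by Vojta \cite{Voj87,Voj98}. A proof of a stronger statement, with truncated counting functions, has recently been announced in \cite[Theorem A]{OAI}; see \cite[Theorem 2.2]{JOP} for that statement and \cite{Lev} for a report of a second announcement.

\begin{theorem}[Vojta's inequality]\label{vojta}
Let $W$ be a smooth projective variety over a number field $k$, let $D$ be a simple normal crossings divisor on $W$, possibly zero, and let $L$ be a big divisor. For every $r\ge1$ and $\eps>0$ there is a proper Zariski-closed subset $Z\subset W$ such that
\[
m_{D,\infty}(P)+h_{K_W}(P)\le \log\rd(k(P))+\eps h_L(P)+O(1)
\]
for all $P\in W(\bar k)\setminus Z$ with $[k(P):k]\le r$.
\end{theorem}

Here heights are absolute and logarithmic, $m_{D,\infty}$ is the proximity function at the archimedean places, and $\rd(F)=|\mathrm{Disc}\,F|^{1/[F:\Q]}$. We have not verified the preprint \cite{OAI}. All of our main results use Theorem~\ref{vojta}, and a reader who does not wish to rely on the announcements should regard them as conditional on it. No other unpublished result is used.

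Our subject is the classical problem of estimating
\[
V_f(N)=\#\bigl(f(\Z^2)\cap[-N,N]\bigr),\qquad f\in\Z[X,Y].
\]
For an irreducible quadratic form, $V_f(N)$ has order $N/\sqrt{\log N}$, by Landau \cite{Lan} and Bernays \cite{Ber}. For an irreducible form of degree $d\ge3$ it has order $N^{2/d}$, by Mahler \cite{Mah} and Erd\H{o}s and Mahler \cite{EM}. Stewart and Xiao \cite{SX} proved an asymptotic formula for all forms of degree at least three with nonzero discriminant.

For a general polynomial, the region $|f|\le N$ has long thin parts that follow the branches of the curve $f=0$, and one has to count the lattice points in them. Already for $Y^2-X^3$, bounding the size of these points is Hall's problem. Jeong, Oh and Park \cite{JOP} recently overcame this difficulty for $4X^3+27Y^2$ in order to count elliptic curves by conductor. They use weighted homogeneity to pass to $\PP^1$, and then apply Vojta's inequality on a blowup of $(\PP^1)^n$. As far as we know, it has remained open whether $\log V_f(N)/\log N$ has a limit for every $f$. In this paper we show that it does, and we determine the limit.

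\subsection{Main Theorems}
The answer involves two invariants. A \emph{coordinate system} is a pair $x,y\in\Q[X,Y]$ with $\Q[x,y]=\Q[X,Y]$. For $f=\sum c_{ij}x^iy^j$ and $a,b\ge0$, put
\[
w_{a,b}(f)=\max\{ai+bj: c_{ij}\neq0\}.
\]

\begin{definition}
Let $f\in\Z[X,Y]$ be nonconstant. Set
\[
t(f;x,y)=\min_{a,b\ge 0,\ a+b=1}w_{a,b}(f),\qquad t(f)=\inf_{(x,y)}t(f;x,y),
\]
where the infimum is over all coordinate systems. Let $e(f)$ be the least degree of a nonconstant polynomial of the form $f\circ\phi$ with $\phi\in\Z[T]^2$. We call $f$ \emph{degenerate} if $f\in\Q[x]$ for some coordinate system $(x,y)$, and we define
\[
\theta(f)=\begin{cases}1/e(f)&\text{if $f$ is degenerate,}\\ \max\{1/t(f),\,1/e(f)\}&\text{otherwise.}\end{cases}
\]
\end{definition}

The number $t(f)$ is a counterpart at infinity of the Newton distance in adapted coordinates, introduced by Varchenko \cite{Var}. If $f$ is not degenerate, it involves both members of every coordinate system, so $t(f)\ge1/2$. Lemma~\ref{adapted} gives a criterion for computing $t(f)$.

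\begin{theorem}\label{main}
For every nonconstant $f\in\Z[X,Y]$, the number $\theta(f)$ is rational, and
\[
V_f(N)=N^{\theta(f)+o(1)}\qquad(N\to\infty).
\]
\end{theorem}

\begin{remark}
Both invariants are needed. We have $t=6/5$ and $e=2$ for $Y^2-X^3$, whereas $t=3$ and $e=1$ for $X+Y^2(X^2+Y^2)^2$. The example $X^2+Y^2$ shows that the factor $N^{o(1)}$ cannot be replaced by a constant. We do not determine this factor.
\end{remark}

The upper bound rests on the following covering theorem. Write $J(g_1,g_2)$ for the Jacobian determinant with respect to $X,Y$, and put $\|P\|=\max\{2,|X(P)|,|Y(P)|\}$. The quotient $|g_1g_2/J(g_1,g_2)|$ at $P$ should be thought of as the area of a region around $P$ on which $g_1$ and $g_2$ keep their orders of magnitude.

\begin{theorem}\label{cover}
Let $g_1,g_2\in\Z[X,Y]$ with $J=J(g_1,g_2)\neq0$, and let $\eps>0$. There is an integer $d$ such that, for all $B\ge1$ and $H\ge3$, the set
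\[
\{P\in\Z^2:\ \|P\|\le H,\ \ 0<|g_1(P)g_2(P)|\le B\,|J(P)|\}
\]
is covered by $O(BH^\eps)$ points and $O((\log H)^{d})$ irreducible curves over $\Q$ of degree at most $d$. The implied constants depend only on $g_1,g_2$ and $\eps$.
\end{theorem}

\subsection{Applications}
Our first application describes the polynomials that represent many integers.

\begin{theorem}\label{gap}
Let $f\in\Z[X,Y]$ be nonconstant. If $\theta(f)>1/2$, then $\theta(f)=1/2+1/j$ for an integer $j\ge2$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $f(\Z^2)$ contains an infinite arithmetic progression;
\item[(ii)] $f=c(x^2-\Delta y^2)+c'$ in some coordinate system, where $c,c',\Delta\in\Q$ and $\Delta$ is not a square;
\item[(iii)] $V_f(N)\ll_{f,\eps}N^{5/6+\eps}$ for every $\eps>0$.
\end{enumerate}
In particular, $f(\Z^2)$ has positive upper density if and only if it contains an infinite arithmetic progression.
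\end{theorem}

Every exponent $1/2+1/j$ occurs, by the next result.

\begin{theorem}\label{binomial}
Let $f=c_1X^r+c_2Y^s$, where $r,s\ge2$ and $c_1,c_2$ are nonzero integers. Then $V_f(N)=N^{1/r+1/s+o(1)}$.
\end{theorem}

Our second application concerns polynomials whose positive values, for arguments in $\N=\{0,1,2,\dots\}$, are exactly the primes. Jones, Sato, Wada and Wiens \cite{JSWW} wrote one down in $26$ variables, and Matiyasevich \cite{Mat} showed that ten variables suffice. One variable plainly does not. Two variables are enough for the Fibonacci numbers \cite{Jon}. It is sometimes asserted that they are not enough for the primes (see \cite[Chapter 3]{Rib}), but we know of no proof, and the question is raised in \cite{PV}. We prove a quantitative statement.

\begin{theorem}\label{primes}
Let $f\in\Z[X,Y]$, and let $\Omega$ be $\N^2$ or $\Z^2$. Suppose that every positive value of $f$ on $\Omega$ is prime. Then, for every $\eps>0$,
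\[
\#\bigl(f(\Omega)\cap[1,N]\bigr)\ll_{f,\eps}N^{1/2+\eps}.
\]
In particular, a polynomial whose positive values are exactly the primes has at least three variables.
\end{theorem}

Section~\ref{prelim} contains an inequality for Jacobians, the algebra of degree functions, and a uniform statement about integral points on curves. Theorems~\ref{cover} and \ref{main} are proved in Sections~\ref{seccover} and \ref{secmain}, and the applications in Section~\ref{secapp}.

\section{Preliminary}\label{prelim}

\subsection{Heights and Jacobians}
We use the standard properties of the Weil functions $\lambda_{D,v}$ of divisors and closed subschemes \cite{Sil87}. The passage from Vojta's inequality on a blowup to greatest common divisors is due to Silverman \cite{Sil05}. Blowing up a diagonal in a high power, so as to bound the size of a cluster of points, is the method of \cite[Lemmas 2.3 and 2.4]{JOP}. The use of fibre powers for uniform bounds goes back to \cite{CHM}.

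For $P_i=(X_i,Y_i)\in\Z^2$, $1\le i\le n$, put
\[
\Gamma(P_1,\dots,P_n)=\Bigl(\gcd_{i}(X_i-X_1)\cdot\gcd_i(Y_i-Y_1)\Bigr)^{n-2}\quad\text{if }n\ge3,
\]
and put $\Gamma=1$ if $n\le2$.

\begin{proposition}\label{jac}
Let $g_1,g_2\in\Q[X,Y]$ with $J=J(g_1,g_2)\ne0$. Let $n\ge1$ and $\eps>0$. There is a nonzero polynomial $\Phi$ over $\Q$ in $2n$ variables such that
\[
\Gamma(P_1,\dots,P_n)\prod_{i=1}^n\left|\frac{J(P_i)}{g_1(P_i)g_2(P_i)}\right|\ll\max_i\|P_i\|^{\eps}
\]
whenever $P_1,\dots,P_n\in\Z^2$ and $\Phi(P_1,\dots,P_n)\neq0$. We may also require that $\Gamma\ne0$ at these tuples.
\end{proposition}

\begin{proof}
Write $\A^{2n}=\A^n\times\A^n$, with coordinates $X_i$ on the first factor and $Y_i$ on the second. If $n\ge3$, let $W_0$ be the product of the blowups of the two factors along their diagonal lines, and let $E$ be $n-2$ times the sum of the two exceptional divisors. If $n\le2$, let $W_0=\A^{2n}$ and $E=0$. In both cases the form $\sigma=\bigwedge_i dX_i\wedge dY_i$ has divisor $E$ on $W_0$.

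Choose a birational morphism $\pi:W\to\PP^{2n}$, with $W$ smooth and projective, that factors through $W_0$ over $\A^{2n}$. We may assume that the zeros and poles of the $2n$ functions $g_j(X_i,Y_i)$ form a simple normal crossings divisor $D$. Let $K=\dv(\sigma)$ on $W$, and let $L$ be the pullback of the hyperplane at infinity.

Let $P\in W(\Q)$ lie above an integer point $(P_1,\dots,P_n)$, outside a suitable proper closed subset. Over $\A^{2n}$ the divisor $K$ is at least the pullback of $E$. The components of $K$ at infinity contribute $O(1)$ to the sum over the finite places, because $P$ is integral. Hence
\[
h_K(P)\ge\lambda_{K,\infty}(P)+\log\Gamma(P_1,\dots,P_n)-O(1).
\]
Put $\psi=\prod_i (J/g_1g_2)(X_i,Y_i)$. Then $\psi\sigma$ is the wedge product of the logarithmic differentials of our $2n$ functions, so $\dv(\psi)+K+D\ge0$. At the real place this gives
\[
\lambda_{K,\infty}(P)+\lambda_{D,\infty}(P)\ge\log|\psi(P)|-O(1).
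\]
Thus $m_{D,\infty}(P)+h_K(P)\ge\log(\Gamma|\psi(P)|)-O(1)$. Apply Theorem~\ref{vojta} with $k=\Q$ and $r=1$, and choose $\Phi$ to vanish on the images of the excluded sets and on the locus $\Gamma=0$.
\end{proof}

\subsection{Coordinates and Degree Functions}\label{secdeg}
Let $(x,y)$ be a coordinate system. The values of $x$ and $y$ on $\Z^2$ have bounded denominators. For $P\in\Z^2$ and $v\in\Q^2$, let $P\oplus v$ be the point with coordinates $(x(P),y(P))+v$. Taylor's formula, applied to $X$ and $Y$ as polynomials in $x,y$, gives an integer $M\ge1$ such that
\begin{equation}\label{shift}
P\oplus(MT_1,MT_2)\in\Z[T_1,T_2]^2\qquad\text{for every }P\in\Z^2 .
\end{equation}

A \emph{degree function} is a map $\delta:\Q[X,Y]\setminus\{0\}\to[0,\infty)$, not identically zero, such that
\[
\delta(gg')=\delta(g)+\delta(g'),\qquad\delta(g+g')\le\max\{\delta(g),\delta(g')\},
\]
with the convention $\delta(0)=-\infty$. It vanishes on $\Q^*$. We define
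\[
\omega(\delta)=\inf\{\delta(g_1)+\delta(g_2)-\delta(J(g_1,g_2)):J(g_1,g_2)\neq0\}.
\]
Thus $-\delta$ is a valuation centered at infinity, and $-\omega$ plays the role of its thinness in \cite{FJ}.

Fix $\delta$ and a nonconstant polynomial $f$. For a coordinate system $(x,y)$ we write
\[
a=\delta(x),\qquad b=\delta(y),\qquad w=w_{a,b},
\]
and we let $\ini(g)$ be the sum of the terms of $g$ of weight $w(g)$. We have $\delta\le w$ and $a+b>0$. Since $J(x,y)$ is a nonzero constant, $\omega(\delta)\le a+b$.

Let $I$ be the kernel of the graded homomorphism from $\Q[x,y]$ to the graded ring of $\delta$. It is a $w$-homogeneous prime ideal containing no monomial, and $\delta(g)<w(g)$ if and only if $\ini(g)\in I$. If $a=0$, the homogeneous polynomials have the form $c(x)y^j$, and $\delta(c(x))=0$ for $c\neq0$, so $I=0$. The same holds if $b=0$. If $a,b>0$, then $I$ is strictly contained in $(x,y)$. So either $I=0$, or $I=(\rho)$ for an irreducible homogeneous polynomial $\rho$ containing monomials $y^r$ and $x^s$ with $rb=sa>0$.

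Let $m$ be the multiplicity of $\rho$ in $\ini(f)$, with $m=0$ if $I=0$. Then $m=0$ if and only if $\delta(f)=w(f)$. The next lemma is a form of the Shestakov--Umirbaev inequality \cite{SU}, with the proof by differentiation found in \cite{Kur}.

\begin{lemma}\label{su}
We have $\delta(\partial_y^mf)=w(f)-mb$. If $\omega=\omega(\delta)$ is finite, then
\[
\delta(f)\ge w(f)-m(a+b-\omega).
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Since $\rho$ does not divide $\partial_y\rho$, it does not divide $\partial_y^m\ini(f)$. This proves the first assertion. As $J(x,g)$ and $J(g,y)$ are nonzero constant multiples of $\partial_yg$ and $\partial_xg$, every $g$ satisfies
\begin{equation}\label{deriv}
\delta(\partial_yg)\le\delta(g)+a-\omega,\qquad \delta(\partial_xg)\le\delta(g)+b-\omega .
\end{equation}
Apply the first inequality $m$ times.
\end{proof}

\begin{lemma}\label{reduced}
There is a coordinate system in which $a\le b$, $\delta(X)=w(X)$, $\delta(Y)=w(Y)$, and either $m=0$ or $r\ge2$.
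\end{lemma}

We call such a system \emph{reduced} for $(\delta,f)$.

\begin{proof}
Start with $X,Y$, ordered so that $a\le b$. Suppose that $m\ge1$ and $r=1$, so that we may take $\rho=y-cx^s$. Replace $y$ by $y'=\rho$, and put $b'=\delta(y')<b$. The weight $w_{a,b}$ is the same in the systems $(x,y)$ and $(x,y')$. So the new weight $w'$ satisfies $\delta\le w'\le w$, and the conditions on $X$ and $Y$ persist.

The form $\ini(f)$ contains a monomial $x^iy'^m$. Its $w'$-weight exceeds that of every monomial of $f$ of degree greater than $m$ in $y'$. Hence the new initial form has degree at most $m$ in $y'$.

Suppose that the new system, after ordering, is not reduced. If $a\le b'$, the new relation is $y'-c'x^{s'}$ with $s'<s$, and its multiplicity is $m'\le m$. If $b'<a$, it is $x-c'y'^{s'}$ with $s'\ge2$, and $m'\le m/2$. The pair $(m,s)$ therefore decreases lexicographically, and the process stops.
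\end{proof}

\begin{proposition}\label{key}
Suppose that $\omega=\omega(\delta)\ge0$, and compute $m$ in a reduced system.
\begin{enumerate}
\item[(i)] We have $\delta(f)\ge\max\{t(f),m\}\,\omega$.
\item[(ii)] If $\delta(f)=0$ and $m=0$, then $f$ is degenerate.
\item[(iii)] If $\delta(f)=0$ and $m\ge1$, then $f=p(x'^2-\Delta y'^2)$ for a coordinate system $(x',y')$, a nonsquare $\Delta\in\Q$ and a polynomial $p\in\Q[T]$ of degree $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $m\ge1$, then
\begin{equation}\label{chain}
w(f)\ge mrb\ge m(a+b).
\end{equation}
So in every case $\mu=w(f)/(a+b)$ is at least $\max\{t(f),m\}$. Since $0\le\omega\le a+b$, Lemma~\ref{su} gives $\delta(f)\ge w(f)-\mu(a+b-\omega)=\mu\omega$. This proves (i). In (ii) we have $w(f)=0$ and $b>0$, so $f\in\Q[x]$.

In (iii), Lemma~\ref{su} forces equality throughout \eqref{chain}. Hence $a=b>0$, the relation $\rho$ is an irreducible quadratic form, and $f$ is a constant multiple of $\rho^m$ plus terms of total degree less than $2m$. Up to a constant, $\rho=u\bar u$ with conjugate linear forms $u,\bar u$ over a field $F=\Q(\sqrt\Delta)$. Extend the valuation $-\delta$ to $F(x,y)$. Since $\delta(\rho)<2a$, we may assume that $\delta(u)=a>\delta(\bar u)$.

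The operator $\partial_{\bar u}$ is an $F$-linear combination of $\partial_x$ and $\partial_y$, so \eqref{deriv} gives $\delta(\partial_{\bar u}^{m-1}f)\le(m-1)a$. On the other hand,
\[
\partial_{\bar u}^{m-1}f=c\,u^m(\bar u-\gamma)+\sum_{i+j\le m,\ i<m}c_{ij}u^i\bar u^j
\]
with $c\ne0$ and $\gamma\in F$. If $\delta(\bar u)>0$, the first term has degree greater than $ma$ and dominates the others, which is impossible. So $\delta(\bar u)\le0$, the sum has degree at most $(m-1)a$, and therefore $\delta(\bar u-\gamma)\le-a$.

Write $z=u-\bar\gamma=x'+\sqrt\Delta\,y'$, where $(x',y')$ is a coordinate system, and put $q=z\bar z$. Then $\delta(z)=a$, $\delta(\bar z)\le-a$ and $\delta(q)\le0$. For nonzero $c\in F[T]$, both $c(q)$ and its conjugate have degree at most zero. Their product lies in $\Q[X,Y]$, so both have degree zero. Now expand
\[
f=p(q)+\sum_{i\ge1}\bigl(c_i(q)z^i+\bar c_i(q)\bar z^i\bigr),\qquad p\in\Q[T],\quad c_i\in F[T].
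\]
If some $c_i$ were nonzero, the largest such $i$ would give $\delta(f)=ia>0$. Hence $f=p(q)$, and $\deg p=m$.
\end{proof}

\begin{lemma}\label{adapted}
The infimum defining $t(f)$ is attained, and it is rational. It is attained at $(x,y)$ if, for all positive weights, every irreducible factor of $\ini(f)$ other than $x$ and $y$ has multiplicity at most $t(f;x,y)$.
\end{lemma}

\begin{proof}
By the minimax theorem, $t(f;x,y)$ is the maximum of $\min\{i,j\}$ on the convex hull of the exponents of $f$. This maximum is attained on the boundary, so it equals the maximum on a segment joining two points of $\N^2$. The maximum on such a segment is a rational-valued function on $\N^4$, nondecreasing in each variable. By Dickson's lemma its values contain no infinite strictly decreasing sequence.

For the second assertion put $t_0=t(f;x,y)$. Let $\delta$ be the weighted degree in any other coordinate system, with nonnegative weights of sum one. It is a degree function with $\omega(\delta)=1$. Apply Lemma~\ref{su} in the system $(x,y)$. Since $m\le t_0$ and $a+b\ge1$, we obtain $\delta(f)\ge t_0(a+b)-t_0(a+b-1)=t_0$.
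\end{proof}

A sequence $(P_i)$ in $\Z^2$ is \emph{generic} if every nonzero $g\in\Q[X,Y]$ vanishes at $P_i$ for only finitely many $i$. In that case $\|P_i\|\to\infty$ and $1\ll|g(P_i)|\ll\|P_i\|^{\deg g}$ for large $i$. After passing to a subsequence, all the limits
\[
\delta(g)=\lim_{i\to\infty}\frac{\log|g(P_i)|}{\log\|P_i\|}
\]
exist, and they define a degree function. If the $P_i$ lie in a set $\Sigma$, we say that $\delta$ is \emph{attached to} $\Sigma$. Proposition~\ref{jac} with $n=1$ shows that
\begin{equation}\label{nonneg}
\omega(\delta)\ge0\qquad\text{for every $\delta$ attached to $\Z^2$.}
\end{equation}

\subsection{Integral Points on Curves}
An \emph{integral parametrization} is a pair $\phi\in\Q[T]^2$, possibly constant, with $\phi(\Z)\subset\Z^2$. Its degree is the larger of the degrees of its components.

\begin{lemma}\label{curves}
Let $C\subset\A^2$ be an irreducible curve over $\Q$ of degree at most $d$, and let $\eps>0$. The integer points of $C$ with $\|P\|\le H$ are covered by $O_{d,\eps}(H^\eps)$ sets $\phi(\Z)\subset C$, where the $\phi$ are integral parametrizations of degree at most $d$.
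\end{lemma}

\begin{proof}
We may assume that $H$ is large and that there are more than $d^2$ such points. Then $C$ is geometrically irreducible. By B\'ezout's theorem its equation is determined by these points, so it has coefficients of size $H^{O(1)}$. We discard the $O(1)$ singular points.

Theorem~\ref{vojta} implies that the rational points of a variety of general type are not Zariski dense. Hence, if $C$ has geometric genus at least two, it has $O_d(1)$ rational points by \cite[Theorem 1.1]{CHM}. Otherwise $C$ admits one of the following:
\begin{enumerate}
\item[(a)] a birational parametrization $\phi\in\Q[T]^2$ of degree at most $d$, if it has genus zero and one place at infinity;
\item[(b)] a function $z$ of degree one such that $z$ and $1/z$ are integral over the coordinate ring, if it has genus zero and at least two places at infinity;
\item[(c)] a birational map to a cubic $E_\lambda:Z_0^3+Z_1^3+Z_2^3=3\lambda Z_0Z_1Z_2$ with $\lambda^3\ne1$, if it has genus one.
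\end{enumerate}
These data, including the integral equations in (b), can be constructed at the generic point of an irreducible family of such curves. In (b) and (c) this may require a finite extension of the function field. They then spread out over a finite cover of a dense open subset of the base. By Noetherian induction, finitely many constructions account for all curves of degree at most $d$. So the data for $C$ are given by formulas of bounded degree, whose coefficients have logarithmic height $O_d(\log H)$ and generate a field $F$ with
\[
[F:\Q]=O_d(1),\qquad\log\rd(F)=O_d(\log H).
\]

\emph{Case} (a). For a prime $p$, the set of $T\in\Q_p$ with $\phi(T)\in\Z_p^2$ is a union of at most $d^2$ discs. It equals $\Z_p$ unless $p$ divides a certain nonzero integer of size $H^{O(1)}$. By the Chinese remainder theorem, the rational $T$ with $\phi(T)\in\Z^2$ form a union of $H^{o(1)}$ progressions $T_0+T_1\Z$ with $T_0,T_1\in\Q$. Take the parametrizations $\phi(T_0+T_1T)$.

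\emph{Case} (b). There is a positive integer $M_0=H^{O(1)}$ such that $M_0z(P)$ and $M_0/z(P)$ are algebraic integers for all our points $P$. The ideal $(M_0z(P))$ divides $M_0^2$, so there are $H^{o(1)}$ possibilities for it. Since $F$ has bounded degree, it has $(\log H)^{O(1)}$ units of logarithmic height $O(\log H)$. Thus there are $H^{o(1)}$ points.

\emph{Case} (c). Let $n\ge3$, and let $\mathcal Y\subset(\PP^2)^n\times\PP^1$ be the $n$-th fibre power of the pencil $(E_\lambda)$. The total space of this pencil is smooth and its singular fibres are triangles. So $\mathcal Y$ has Gorenstein toric singularities \'etale locally, and these are canonical. By adjunction, $K_{\mathcal Y}$ is the pullback of $\mathcal O_{\PP^1}(n-2)$. Take a resolution $W\to\mathcal Y$ which, over the smooth fibres, is the blowup of the small diagonal. Let $E$ be the closure of the exceptional divisor of that blowup. Then $K_W-(n-2)E$ is linearly equivalent to an effective divisor.

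Apply Theorem~\ref{vojta} with $D=0$, with $L$ the pullback of an ample divisor on $\mathcal Y$, and with its parameter $\eps$ small in terms of $d$ and $n$. For an $n$-tuple $\mathbf P$ of our points outside a fixed proper closed subset of $\mathcal Y$, we obtain
\begin{equation}\label{ell}
(n-2)h_E(\mathbf P)\le c\log H+O(1),
\end{equation}
where $c$ depends only on $d$.

Fix $\eta>0$. Choose a prime $p\in[H^\eta,2H^\eta]$ and a prime $\mathfrak p\mid p$ of $F$ at which $\lambda$ is integral and $\lambda^3-1$ is a unit. This excludes only boundedly many $p$. If all entries of $\mathbf P$ are congruent on $E_\lambda$ modulo $\mathfrak p$, then $h_E(\mathbf P)\ge(\log p)/[F:\Q]-O(1)$. For $n$ large in terms of $d$ and $\eta$, this contradicts \eqref{ell}. Hence all $n$-tuples from one residue class are zeros of a fixed multihomogeneous form that does not vanish on $\mathcal Y$.

Unless $\lambda$ belongs to a fixed finite set, this form does not vanish identically on $E_\lambda^n$. B\'ezout's theorem, applied to one variable at a time, then shows that the class has $O(1)$ elements. For each of the remaining $\lambda$, the same argument applies over $\Q(\lambda)$, with $W$ the blowup of the small diagonal in $E_\lambda^n$. There are $H^{O_d(\eta)}$ residue classes, so it suffices to take $\eta$ small.
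\end{proof}

We shall also use the following remark. An integer-valued polynomial of degree $j\ge1$ has leading coefficient at least $1/j!$ in absolute value. So it takes $O_j(N^{1/j})$ values in $[-N,N]$ on $\Z$.

\section{Proof of Theorem~\ref{cover}}\label{seccover}

We first show that the points in a residue class of large modulus lie on a curve, as in the determinant method \cite{HB}. We then lower the modulus one prime at a time, using the pair count behind Gallagher's larger sieve \cite{Gal}.

\begin{proof}[Proof of Theorem~\ref{cover}]
Let $S$ be the set in the statement. We may assume that $\eps<1$, that $H$ is large and that $B\le H^3$. Put $Q=H^\eps$, and let $l$ be the least integer with $Q^l\ge BH^\eps$. Then $l\le3/\eps+2$. For $0\le j\le l$, a \emph{cell of level $j$} is a set
\[
S\cap\bigl((r_1+q_1\Z)\times(r_2+q_2\Z)\bigr),
\]
where $q_1,q_2$ are positive integers with $q_1q_2\ge Q^{l-j}$. In particular, $S$ is a cell of level $l$.

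Choose $n$ with $\eps(n-2)\ge8$, and let $\Phi$ be given by Proposition~\ref{jac} with exponent $1$ on the right-hand side. If $P_1,\dots,P_n$ lie in a cell of level $0$ and $\Phi(P_1,\dots,P_n)\neq0$, then
\[
H^2\le(BH^\eps)^{n-2}B^{-n}\ll H,
\]
which is false. So $\Phi$ vanishes on the $n$-th Cartesian power of the cell. Put $d=\deg\Phi$. If restriction to the cell were injective on polynomials of degree at most $d$, its $n$-th tensor power would be injective too, and $\Phi$ would be zero. Hence every cell of level $0$ lies on a curve over $\Q$ of degree at most $d$. From now on, a curve means an irreducible curve over $\Q$ of degree at most $d$.

\medskip
\noindent{\bf Claim:} Suppose that every cell of level $j<l$ is covered by at most $A$ curves and $R$ points, where $A\ge1$. Then every cell of level $j+1$ is covered by $O(A\log^2H)$ curves and
\[
R'=100(QR+Q^2A^2d^2)
\]
points.
\medskip

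Starting from $A=d$ and $R=0$, the claim shows that $S$ is covered by $O((\log H)^{2l})$ curves and $O(Q^{l+1}(\log H)^{4l})$ points. Since $Q^{l+1}\le BH^{3\eps}$, the theorem follows on changing $\eps$ and enlarging $d$.

To prove the claim, let $S'$ be a cell of level $j+1$. For a prime $p\in[Q,2Q]$ and $\xi\in\{X,Y\}$, multiplying the modulus for $\xi$ by $p$ splits $S'$ into $p$ cells of level $j$. Fix one such splitting. It provides a family $\mathcal C$ of at most $2QA$ curves that covers all but $2QR$ points of $S'$. For each covered point $P$, choose a curve $C(P)\in\mathcal C$ through $P$.

Let $U\subset S'$ with $|U|\ge R'$. We show that some curve contains $\gg|U|/(A\log H)$ points of $U$. No curve is both a horizontal and a vertical line. So there are $\xi\in\{X,Y\}$ and a set $U'\subset U$ of covered points, with $|U'|\ge|U|/3$, such that no $C(P)$ with $P\in U'$ is a line $\xi=\text{constant}$.

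Now let $p\in[Q,2Q]$ be any prime, and split $S'$ using $p$ and $\xi$. This gives a list of at most $2QA$ pairs, each consisting of a subcell and one of the curves used to cover it. Suppose that $P\in U'$ and that the pair formed by its subcell and $C(P)$ is not on the list. Then either $P$ is one of at most $2QR$ uncovered points, or it lies on two distinct curves, one from $\mathcal C$ and one from the list. By B\'ezout's theorem there are at most $4Q^2A^2d^2$ points of the second kind. Thus at least $|U|/4$ points of $U'$ give a pair on the list.

By the Cauchy--Schwarz inequality, at least $|U|^2/(32QA)$ ordered pairs $(P,P')$ in $U'$ satisfy
\[
C(P)=C(P'),\qquad p\mid\xi(P)-\xi(P').
\]
At most $d|U|$ of them have $\xi(P)=\xi(P')$. Since $|U|\ge64QAd$, at least $|U|^2/(64QA)$ have $\xi(P)\neq\xi(P')$.

We sum over the $\gg Q/\log H$ primes $p$. A nonzero integer of size at most $2H$ is divisible by $O_\eps(1)$ of them. Hence $\gg|U|^2/(A\log H)$ pairs satisfy $C(P)=C(P')$, and some curve contains $\gg|U|/(A\log H)$ points of $U$.

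Start with $U=S'$, remove the points of such a curve, and repeat. Since $|S'|\ll H^2$, fewer than $R'$ points remain after $O(A\log^2H)$ steps. This proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

We state the main step for a subset of $\Z^2$, since this form is needed for Theorem~\ref{primes}. The height bound at the start of its proof is of the kind that Ih \cite{Ih} deduced from Vojta's conjecture for families of curves of genus at least two.

\begin{proposition}\label{structure}
Let $f\in\Z[X,Y]$ be nonconstant, let $\Sigma\subset\Z^2$, and let $\tau>0$. Suppose that every degree function $\delta$ attached to $\Sigma$ satisfies
\[
\delta(f)>0\qquad\text{and}\qquad\delta(f)\ge\tau\,\omega(\delta).
\]
Then there is a constant $c$, and for every $\eps>0$ an integer $d$, such that
\[
\Sigma_N=\{P\in\Sigma: c\le|f(P)|\le N\}
\]
is covered by $O(N^{1/\tau+\eps})$ points and $O(N^\eps)$ sets $\phi(\Z)$, where the $\phi$ are integral parametrizations of degree at most $d$.
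\end{proposition}

\begin{proof}
We first find $c$ such that $\|P\|\le|f(P)|^c$ for all $P\in\Sigma$ with $|f(P)|\ge c$. If there is none, choose $P_i\in\Sigma$ with $|f(P_i)|\ge i$ and $\|P_i\|>|f(P_i)|^i$. Suppose that infinitely many $P_i$ lie on one irreducible complex curve. A subsequence then converges on its smooth projective model, necessarily to a pole of $f$. Near that pole $\|P\|\ll|f(P)|^{O(1)}$, a contradiction. So the sequence is generic. It yields a degree function with $\delta(f)=0$, contrary to the hypothesis.

Fix $\eta>0$. We next find a nonzero $g_0\in\Z[X,Y]$ and finitely many pairs $g_1,g_2\in\Z[X,Y]$ with nonzero Jacobian, such that each $P\in\Sigma$ with $g_0(P)\neq0$ satisfies
\begin{equation}\label{local}
0<|g_1(P)g_2(P)|\le|J(g_1,g_2)(P)|\,|f(P)|^{1/\tau}\|P\|^\eta
\end{equation}
for one of these pairs. Suppose that this is impossible. Enumerate the nonzero polynomials and the pairs. Choose $P_i\in\Sigma$ at which none of the first $i$ polynomials vanishes and \eqref{local} fails for each of the first $i$ pairs. This sequence is generic. It yields a degree function with $\omega(\delta)\ge\delta(f)/\tau+\eta$, again contrary to the hypothesis.

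Apply Theorem~\ref{cover} to each of the pairs, with $H=N^c$, $B=N^{1/\tau+c\eta}$, and $\eta$ in place of $\eps$. Adding the components of $g_0=0$, we cover $\Sigma_N$ by $O(N^{1/\tau+2c\eta})$ points and $(\log N)^{O(1)}$ irreducible curves of bounded degree. Apply Lemma~\ref{curves} to these curves, and take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $t=t(f)$ and $e=e(f)$. Lemma~\ref{adapted} shows that $\theta(f)$ is rational. The definition of $e$ gives $V_f(N)\gg N^{1/e}$.

Suppose that $f=p(x)$ is degenerate. The values of $x$ have bounded denominators, so $V_f(N)\ll N^{1/\deg p}$. By \eqref{shift} we have $e\le\deg p$, and the theorem follows in this case. We now assume that $f$ is not degenerate.

\emph{The upper bound.} Suppose that $f=p(x^2-\Delta y^2)$ in some coordinate system, with $\Delta$ a nonsquare. Then again $V_f(N)\ll N^{1/\deg p}$, while $t\le t(f;x,y)=\deg p$. So the upper bound holds.

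For any other $f$, \eqref{nonneg} and Proposition~\ref{key} show that Proposition~\ref{structure} applies with $\Sigma=\Z^2$ and $\tau=t$. Let $\phi$ be one of the resulting parametrizations. Then $\phi(d!\,T)\in\Z[T]^2$, so $f\circ\phi$ is either constant or of degree at least $e$. Its degree is bounded, so it takes $O(N^{1/e})$ values in $[-N,N]$. Therefore
\[
V_f(N)\ll N^{1/t+\eps}+N^{1/e+\eps}.
\]

\emph{The lower bound.} We first check that only finitely many fibres of $f$ contain the image of a nonconstant $\phi\in\Q[T]^2$. By the Bertini--Krull theorem \cite[Chapter 3]{Sch}, we can write $f=p(g)$ with $p\in\Q[T]$ and $g\in\Q[X,Y]$, where all but finitely many fibres of $g$ are geometrically irreducible. All but finitely many are also smooth. If $f\circ\phi$ is constant, so is $g\circ\phi$. A smooth irreducible fibre of $g$ that is dominated by $\A^1_\Q$ is isomorphic to $\A^1_\Q$. By the Abhyankar--Moh theorem \cite{AM}, $g$ would then belong to a coordinate system, and $f$ would be degenerate.

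Choose $(x,y)$ and $a,b\ge0$ with $a+b=1$ and $w_{a,b}(f)=t$. With $M$ as in \eqref{shift}, consider the integer points
\[
(0,0)\oplus(Mv_1,Mv_2),\qquad v_1,v_2\in\Z,\quad|v_1|\le R^a\log R,\quad|v_2|\le R^b\log R .
\]
There are at least $R$ of them, and they satisfy $\|P\|\le R^{O(1)}$ and $|f(P)|\le R^{t+o(1)}$. The finitely many fibres above contain a proportion $O(1/\log R)$ of these points. By Lemma~\ref{curves}, every other fibre contains at most $R^{o(1)}$ of them, uniformly in the fibre. So $f$ takes at least $R^{1-o(1)}$ distinct values on them. This holds for every large $R$, and hence $V_f(N)\ge N^{1/t-o(1)}$.
\end{proof}

\section{Applications}\label{secapp}

\subsection{Large Exponents}

\begin{proof}[Proof of Theorem~\ref{gap}]
Theorem~\ref{main} implies $\theta(f)\le1$. If $e(f)=1$, then $\theta(f)=1$ and (i) holds. If $\theta(f)\le1/2$, then (iii) holds. So assume that $e(f)\ge2$ and $\theta(f)>1/2$. Then $f$ is not degenerate, and $\theta(f)=1/t$ with $1\le t=t(f)<2$. In every coordinate system $f$ has degree at least two in each variable, since degree one would give $e(f)=1$ by \eqref{shift}.

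Choose $(x,y)$ and $a+b=1$ with $w_{a,b}(f)=t$. Then $2a\le t$ and $2b\le t$, so $a,b>0$. If $t=1$, then $a=b=1/2$ and $f$ is quadratic in $x,y$. Its quadratic part has no nontrivial rational zero, for otherwise $f$ would have degree at most one in some coordinate. Completing squares gives (ii).

Suppose that $1<t<2$. No monomial of $\ini(f)$ has equal exponents, since $t$ is not an integer. By the minimality of $(a,b)$, the form $\ini(f)$ therefore contains monomials $x^\alpha y^\beta$ and $x^{\alpha'}y^{\beta'}$ with $\alpha>t>\beta$ and $\beta'>t>\alpha'$. Thus $\alpha,\beta'\ge2$ and $\alpha',\beta\in\{0,1\}$. Solving for $a/t$ and $b/t$ gives
\[
\frac1t-\frac12=\frac{(2-\alpha')(2-\beta)-(\alpha-2)(\beta'-2)}{2(\alpha\beta'-\alpha'\beta)} .
\]
The numerator is $1$, $2$, $3$ or $4$. If it is $3$, then $\alpha'=\beta=0$ and $\alpha=\beta'=3$. If it is $4$, then $\alpha'=\beta=0$ and one of $\alpha,\beta'$ equals $2$. In each case the numerator divides the denominator. Hence $\theta(f)=1/2+1/j$ with $j\ge3$, and (iii) holds.

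In case (ii) we have $V_f(N)\ll N/\sqrt{\log N}$, by \cite{Ber} after clearing denominators. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binomial}]
Put $t=rs/(r+s)\ge1$. Then $t(f;X,Y)=t$, and $f$ is squarefree, so $t(f)=t$ by Lemma~\ref{adapted}. In particular $f$ is not degenerate. It remains to show that $e(f)\ge t$, which is a form of Davenport's inequality \cite{Dav}.

Let $g=c_1u^r+c_2v^s$ be nonconstant, with $u,v\in\Z[T]$. If the leading terms do not cancel, then $\deg g\ge\min\{r,s\}\ge t$. Otherwise put $n=r\deg u=s\deg v>\deg g$, and note that $n\ge t$. The Wronskian of $u^r$ and $g$ is nonzero, has degree at most $n+\deg g-1$, and is divisible by $u^{r-1}v^{s-1}$. Hence $\deg g\ge n(1-1/t)+1\ge t$.
\end{proof}

\subsection{Prime-Representing Polynomials}

\begin{proof}[Proof of Theorem~\ref{primes}]
We may assume that $f$ is nonconstant. Put $\Sigma=\{P\in\Omega:f(P)>0\}$. Let $(P_i)$ be a generic sequence in $\Sigma$ that defines a degree function $\delta$, and take a reduced coordinate system for $(\delta,f)$. We use the notation of Section~\ref{secdeg}, and put $H_i=\|P_i\|$. Since the sequence is generic, $f(P_i)\to+\infty$ and $X(P_i)Y(P_i)\neq0$ for large $i$.

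\medskip
\noindent{\bf Claim:} $m\ge2$.
\medskip

Suppose that $m\le1$, and let $M$ be as in \eqref{shift}. Infinitely many primes divide a value of $f$. Choose such a prime $\ell$ that divides neither $M$ nor any denominator in the change of coordinates or its inverse. For $v_i^0\in M\Z^2$, the points $P_i\oplus v$ with
\[
v\in v_i^0+M\{0,\dots,\ell-1\}^2
\]
meet every residue class modulo $\ell$. We shall choose $v_i^0$ so that, for large $i$, all these points lie in $\Omega$ and satisfy $f>\ell$. One of them then gives a composite positive value, which is a contradiction.

Suppose first that $a=0$, and take $v_i^0=0$. We have $|x(P_i)|\to\infty$ by genericity, while $|x(P_i)|=H_i^{o(1)}$ and $b>0$. So every nonzero polynomial $g$ is asymptotic at these points to its top term $c(x)y^j$ in $y$, and $g(P_i\oplus v)/g(P_i)\to1$. It suffices to apply this to $g=X,Y,f$.

Suppose next that $a>0$. If $m=0$, take $v_i^0=0$. If $m=1$, take $v_i^0=(0,\pm H_i^{b-a/2}+O(1))$, with the sign of $\partial_yf(P_i)$. For any nonzero polynomial $g$, the term of order $(j,j')$ in the Taylor expansion of $g(P_i\oplus v)$ has absolute value at most
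\begin{equation}\label{taylor}
H_i^{\,w(g)-ja-j'a/2+o(1)}.
\end{equation}
Hence $g(P_i\oplus v)/g(P_i)\to1$ whenever $\delta(g)=w(g)$. By Lemma~\ref{reduced} this applies to $X$ and $Y$, so the points lie in $\Omega$. It also applies to $f$ when $m=0$. When $m=1$, \eqref{taylor} gives
\[
f(P_i\oplus v)=f(P_i)+v_2\,\partial_yf(P_i)+O\bigl(H_i^{\,w(f)-a+o(1)}\bigr).
\]
The middle term is positive, and it has size $H_i^{\,w(f)-a/2+o(1)}$ by Lemma~\ref{su}. So $f(P_i\oplus v)\ge f(P_i)>\ell$ for large $i$. This proves the claim.

If $\delta(f)=0$ for some $\delta$ attached to $\Sigma$, then \eqref{nonneg} and Proposition~\ref{key}(iii) give $f=p(q)$ with $q\in\Q[X,Y]$ and $\deg p\ge2$. In that case $V_f(N)\ll N^{1/2}$. Otherwise, by the claim and Proposition~\ref{key}(i), Proposition~\ref{structure} applies to $\Sigma$ with $\tau=2$.

It remains to consider the $O(N^\eps)$ parametrizations $\phi$. If $\deg(f\circ\phi)\ne1$, then $\phi$ contributes $O(N^{1/2})$ values. Suppose that $\deg(f\circ\phi)=1$. The integers $T$ with $\phi(T)\in\Omega$ and $1\le f(\phi(T))\le N$ form boundedly many intervals. On each of them, the values of $f\circ\phi$ are primes in a nonconstant arithmetic progression. If such a progression has $n$ terms, every prime up to $n/2$ divides its difference, so $n\ll\log N$. Altogether $f$ takes $O(N^{1/2+\eps})$ values in $[1,N]$ on $\Omega$.
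\end{proof}

\end{document}
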